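# A short proof of the Scheepers–Tsaban classification of Borel covering properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheepers and Tsaban showed that several selection principles coincide for countable Borel covers, and that no implication can be added to the resulting diagram. The hard step is the construction, under the Continuum Hypothesis (CH), of a Lusin set satisfying $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$. We replace it by a recursion that never mentions covers, followed by an induction on the size of the finite sets to be covered. We give a complete proof of the classification, using only textbook results.

## 1. Introduction

Let $X$ be an infinite set of reals. Write $\mathcal B$ for the family of countable covers of $X$ by relatively Borel sets. A cover by proper subsets of $X$ is

- an *$\omega$-cover* if every finite subset of $X$ is contained in some member;
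- a *$\gamma$-cover* if it is infinite and every point lies in all but finitely many members.

These covers form the subfamilies $\mathcal B_\Omega\supseteq\mathcal B_\Gamma$ of $\mathcal B$. The corresponding families of open covers are $\mathcal O\supseteq\Omega\supseteq\Gamma$. The three selection principles require the following of every sequence $\mathcal U_0,\mathcal U_1,\ldots\in\mathcal A$.

- $\mathsf S_1(\mathcal A,\mathcal C)$: there are $U_n\in\mathcal U_n$ with $\{U_n:n\in\omega\}\in\mathcal C$.
- $\mathsf S_{\rm fin}(\mathcal A,\mathcal C)$: there are finite $\mathcal F_n\subseteq\mathcal U_n$ with $\bigcup_n\mathcal F_n\in\mathcal C$.
- $\mathsf U_{\rm fin}(\mathcal A,\mathcal C)$: there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that either $\bigcup\mathcal F_n=X$ for all but finitely many $n$, or $\{\bigcup\mathcal F_n:n\in\omega\}\setminus\{X\}\in\mathcal C$.

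The main result of [ST] is the following classification. See Theorems 1, 6 and 9 and Section 3 there.

**Main Theorem (Scheepers–Tsaban).**

**(A)** *For each $\mathcal C\in\{\mathcal B_\Gamma,\mathcal B_\Omega,\mathcal B\}$, the properties $\mathsf S_1(\mathcal B_\Gamma,\mathcal C)$, $\mathsf S_{\rm fin}(\mathcal B_\Gamma,\mathcal C)$ and $\mathsf U_{\rm fin}(\mathcal B_\Gamma,\mathcal C)$ are equivalent. They hold if and only if every Borel image of $X$ in $\omega^\omega$ is, respectively, bounded, not finitely dominating, or not dominating.*

**(B)** *The following implications hold. Under CH, every implication among these seven properties that is not a composition of the arrows shown is false.*

$$
\begin{array}{ccccc}
\mathsf S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)&\to&\mathsf S_1(\mathcal B_\Gamma,\mathcal B_\Omega)&\to&\mathsf S_1(\mathcal B_\Gamma,\mathcal B)\\
&&\uparrow&&\\
\Big\uparrow&&\mathsf S_{\rm fin}(\mathcal B_\Omega,\mathcal B_\Omega)&&\Big\uparrow\\
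&&\uparrow&&\\
\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Gamma)&\to&\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)&\to&\mathsf S_1(\mathcal B,\mathcal B)
\end{array}
$$

Here $\omega^\omega$ is ordered by eventual domination. A set is *finitely dominating* if the pointwise maxima of its finite subsets form a dominating family.

The difficulty lies in one counterexample, [ST, Theorem 40]: *under CH there is a Lusin set satisfying $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$.* Recall that a set of size $\kappa$ is *$\kappa$-Lusin* (*$\kappa$-Sierpiński*) if it meets every meager (null) set in fewer than $\kappa$ points. We omit $\kappa$ when it is $\aleph_1$.

### Previous proofs

The construction in [ST] uses an auxiliary notion of "$\omega$-fat" family, seven lemmas, and a recursion with six requirements. A note added in proof reports that one of the lemmas is false as stated and indicates a repair.

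The simplest direct proof I know is due to Bartoszyński, Shelah and Tsaban [BST], with details in [T2]. It assumes only $\mathrm{cov}(\mathcal M)=\mathfrak c$, and its method is still in use [PSZ]. That proof has four stages:

1. Show that all Borel $\omega$-covers of an everywhere nonmeager set are fat.
2. Prove a selection theorem for fat covers of sets of small cardinality.
3. Show that fatness survives the addition of a suitably generic point.
4. Enumerate all sequences of countable Borel families, and build the set and the selections together, keeping every earlier selection fat.

There is also a forcing route. Orenshtein and Tsaban [OT] show that a set of Cohen reals satisfies $\mathsf S_1(\mathcal B,\mathcal B)$ in all finite powers, using the fact that Cohen forcing adds no eventually different real. This gives $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$ by [ST, Theorem 18].

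### What is new

The contribution is the proof of the hard step in Section 2. It dispenses with all four stages above. It also uses no forcing, no characterization by Borel images, and no preservation theorems. The same argument, with "null" in place of "meager", gives a second counterexample needed for (B). For that separation [ST] used a model of $\mathrm{cov}(\mathcal M)<\mathfrak d$.

The sets we use are not new. Strongly Lusin sets go back to Todorčević [To]; see also [KRS]. Tsaban [T1], following Bukovský, Recław and Repický, constructed their measure analogue using Fubini's theorem. He obtained $\mathsf S_{\rm fin}(\mathcal B_\Omega,\mathcal B_\Omega)$ for it by an induction on finite powers and preservation theorems. Lemma 1 is a streamlined form of that construction. Our induction, Theorem 3, works on the $\omega$-covers themselves and treats category and measure at once.

Part (A) and the two remaining counterexamples already had short proofs. Sections 3 and 4 include them for completeness, following the ideas of [ST]. Section 5, which is not needed for the Main Theorem, shows that the method also works under weaker hypotheses, including that of [BST].

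### Background

We use the following standard facts [K, BJ].

- A nonmeager Borel subset of a Polish space is comeager in some nonempty open set.
- (Kuratowski–Ulam, Fubini.) If $M\subseteq\mathbb R^k\times\mathbb R$ is meager (null), then the section $M_t=\{x:(t,x)\in M\}$ is meager (null) for all $t$ outside a meager (null) set. The category version holds for all Polish spaces.
- The irrationals, $\omega^\omega$ and $\mathbb Z^\omega$ are homeomorphic.
- The cardinals $\mathrm{cov}(\mathcal M)$ and $\mathrm{cof}(\mathcal M)$ are the same in all perfect Polish spaces, and $\mathfrak d\le\mathrm{cof}(\mathcal M)\le\mathrm{cof}(\mathcal N)$.

Under CH, all cardinal characteristics in this paper equal $\aleph_1$.

## 2. The hard step

In this section, *small* means either meager throughout or null throughout.

**Lemma 1 (CH).** *There is an uncountable $X\subseteq\mathbb R$ with the following property.*

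$(\ast)$ *For every $k\ge1$ and every small $M\subseteq\mathbb R^k$, there is a countable $C\subseteq X$ such that $M$ contains no $k$-tuple of distinct points of $X\setminus C$.*

*Proof.* For each $k\geq 1$, list the small Borel subsets of $\mathbb R^k$ as $M^k_\beta$, $\beta<\omega_1$. Recursively choose $x_\alpha$, for $\alpha<\omega_1$, different from all earlier points and outside every *small* set of the form
$$(M^{k+1}_\beta)_t,\qquad k\ge0,\quad\beta\le\alpha,\quad t\in\{x_\xi:\xi<\alpha\}^k .$$
For $k=0$ this means $M^1_\beta$ itself. Only countably many small sets must be avoided at each stage. Let $X=\{x_\alpha:\alpha<\omega_1\}$.

We claim that for every small $M\subseteq\mathbb R^k$ there is $\delta<\omega_1$ such that
$$(x_{\alpha_1},\dots,x_{\alpha_k})\notin M\quad\text{whenever }\delta\le\alpha_1<\dots<\alpha_k .$$
We may assume $M=M^k_\beta$. If $k=1$, take $\delta=\beta$. If $k>1$, the set $N=\{t\in\mathbb R^{k-1}:M_t\text{ is not small}\}$ is small. By induction, some $\delta\ge\beta$ works for $N$. Then $t=(x_{\alpha_1},\dots,x_{\alpha_{k-1}})\notin N$, so $M_t$ is small, and $x_{\alpha_k}$ was chosen outside it.

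To obtain $(\ast)$, apply the claim to the union of the images of $M$ under all permutations of the coordinates, and put $C=\{x_\alpha:\alpha<\delta\}$. ∎

The case $k=1$ of $(\ast)$ says that $X$ is a Lusin set, or a Sierpiński set in the measure case.

The next lemma is the familiar fact that selection is always possible up to a small set.

**Lemma 2.** *Let $Y$ be a nonempty subset of a Polish space $P$, and let $\mathcal U_0,\mathcal U_1,\dots$ be countable Borel covers of $Y$.*

*(a) There are $U_n\in\mathcal U_n$ such that $Y\setminus\bigcup_nU_n$ is meager in $P$.*

*(b) If $P=\mathbb R^k$, there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that every point of $Y$ outside a null set lies in $\bigcup\mathcal F_n$ for all but finitely many $n$.*

*Proof.* Extend the members of the covers to Borel subsets of $P$. Replacing $Y$ by $\bigcap_n\bigcup\mathcal U_n$, we may assume that $Y$ is Borel.

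(a) Let $O_0,O_1,\dots$ be a base of nonempty open sets. If $Y\cap O_n$ is nonmeager, choose $U_n\in\mathcal U_n$ with $U_n\cap O_n$ nonmeager. Otherwise choose $U_n$ arbitrarily. The Borel set $Y\setminus\bigcup_nU_n$ is then comeager in no $O_n$, so it is meager.

(b) Let $\mu$ be a probability measure with the same null sets as Lebesgue measure. Choose $\mathcal F_n$ with $\mu(Y\setminus\bigcup\mathcal F_n)<2^{-n}$, and apply the Borel–Cantelli lemma. ∎

**Theorem 3.** *Every infinite set $X$ with property $(\ast)$ satisfies $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$ in the category case, and $\mathsf S_{\rm fin}(\mathcal B_\Omega,\mathcal B_\Omega)$ in the measure case.*

*Proof.* A *selection* from a sequence of covers picks one member of each cover in the category case, and finitely many in the measure case. We prove the following by induction on $k$.

> $P(k)$: Every sequence in $\mathcal B_\Omega$ has a selection such that each $k$-element subset of $X$ is contained in a selected set.

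The statement $P(0)$ is trivial. Assume $P(k-1)$, and split the given sequence into infinitely many infinite subsequences.

If $\mathcal U$ is an $\omega$-cover of $X$, then $\{U^k:U\in\mathcal U\}$ covers $X^k$. So by Lemma 2, the first subsequence has a selection for which
$$M=X^k\setminus\bigcup\{U^k:U\text{ is selected}\}$$
is small. Take a countable $C\subseteq X$ as in $(\ast)$. Every $k$-element subset of $X$ that misses $C$ is now contained in a selected set.

Give each $c\in C$ its own subsequence among the remaining ones. In that subsequence, replace each cover $\mathcal U$ by $\{U\in\mathcal U:c\in U\}$, which is again an $\omega$-cover, and apply $P(k-1)$. Every $k$-element subset of $X$ that contains $c$ is now contained in a selected set. Selecting arbitrarily from any unused covers, we obtain $P(k)$.

Finally, split any sequence in $\mathcal B_\Omega$ into infinitely many infinite subsequences, and apply $P(k)$ to the $k$th. The selected sets form an $\omega$-cover. ∎

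Lemma 1 and Theorem 3 prove [ST, Theorem 40].

## 3. Proof of part (A)

Fix $\mathcal C$. Call a sequence $(W_n)$ of subsets of $X$ *good* if:

- for $\mathcal C=\mathcal B_\Gamma$, every point lies in $W_n$ for all but finitely many $n$;
- for $\mathcal C=\mathcal B_\Omega$, every finite set is contained in $W_n$ for infinitely many $n$;
- for $\mathcal C=\mathcal B$, every point lies in $W_n$ for infinitely many $n$.

The terms of a good sequence of proper Borel subsets form a member of $\mathcal C$. (For $\mathcal B_\Gamma$, note that no proper subset can occur infinitely often.) In all three cases, the condition on Borel images says:

**(D)** For every Borel $\Psi:X\to\omega^\omega$ there is $g\in\omega^\omega$ such that the sets $W_n=\{x:\Psi(x)(n)\le g(n)\}$ form a good sequence.

**(D) implies all three principles.** Enumerate the given $\gamma$-covers injectively as $\mathcal U_n=\{U^n_m:m\in\omega\}$. Apply (D) to the Borel map
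$$\Psi(x)(n)=\min\{l:x\in U^n_m\text{ for all }m\ge l\}.$$
Since $W_n\subseteq U^n_{g(n)}$, the sequence $(U^n_{g(n)})$ is good. This proves $\mathsf S_1(\mathcal B_\Gamma,\mathcal C)$. Taking $\mathcal F_n=\{U^n_{g(n)}\}$ gives the other two principles.

**Each principle implies (D).** If every coordinate of $\Psi$ is bounded on $X$, we can make $W_n=X$ for all $n$. Otherwise let coordinate $r$ be unbounded, and put
$$V^n_m=\{x:\Psi(x)(i)\le m\text{ for all }i\le n+r\}.$$
Each $\mathcal V_n=\{V^n_m:m\in\omega\}$ is an increasing cover by proper subsets, and hence a $\gamma$-cover. A nonempty finite union of its members is again a member. So each of the three principles gives finite $\mathcal F_n\subseteq\mathcal V_n$ with $\bigcup_n\mathcal F_n\in\mathcal C$. The same holds along any infinite set of indices.

If $\mathcal C=\mathcal B_\Gamma$, choose pairwise distinct $T_n\in\bigcup_{j\ge n}\mathcal F_j$. Write $T_n=V^j_m$ with $j\ge n$, and let $g(n)=m$. Then $(T_n)$ is good and $T_n\subseteq W_n$.

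In the other two cases, partition $\omega$ into infinitely many infinite sets, and choose the $\mathcal F_n$ separately on each piece. Take $g(n)$ with $\bigcup\mathcal F_n\subseteq V^n_{g(n)}\subseteq W_n$. Every finite set, or every point, is then contained in some $W_n$ with $n$ in each piece. So $(W_n)$ is good. ∎

**Remark 4.** If $\Psi$ is continuous, the sets $V^n_m$ are open. Thus $\mathsf U_{\rm fin}(\Gamma,\Gamma)$ and $\mathsf U_{\rm fin}(\Gamma,\Omega)$ imply the corresponding forms of (D) for continuous $\Psi$.

## 4. Proof of part (B)

### The arrows

All arrows but one follow at once from the definitions, the inclusions $\mathcal B_\Gamma\subseteq\mathcal B_\Omega\subseteq\mathcal B$, and (A). The exception is $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)\to\mathsf S_1(\mathcal B,\mathcal B)$, for which we recall the standard argument [S].

Given covers $\mathcal U_n\in\mathcal B$, partition $\omega$ into infinite sets $A_0,A_1,\dots$. Let $\mathcal V_j$ consist of all unions $\bigcup_{n\in F}U_n$, where $F\subseteq A_j$ is finite and $U_n\in\mathcal U_n$. If $X$ belongs to some $\mathcal V_j$, we are done. Otherwise every $\mathcal V_j$ is an $\omega$-cover. Selecting from these covers and separating the unions, we cover $X$ with at most one member of each $\mathcal U_n$.

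### The counterexamples

We produce four sets. Each hypothesis in the table follows from CH, and each set fails even the open version of the relevant property.

| Set | Hypothesis | Satisfies | Fails |
|---|---|---|---|
| $L$ | CH | $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$ | $\mathsf U_{\rm fin}(\Gamma,\Gamma)$ |
| $S$ | CH | $\mathsf S_{\rm fin}(\mathcal B_\Omega,\mathcal B_\Omega)$ | $\mathsf S_1(\mathcal O,\mathcal O)$ |
| $L'$ | $\mathrm{cov}(\mathcal M)=\mathrm{cof}(\mathcal M)$ | $\mathsf S_1(\mathcal B,\mathcal B)$ | $\mathsf U_{\rm fin}(\Gamma,\Omega)$ |
| $S'$ | $\mathfrak b=\mathrm{cov}(\mathcal N)=\mathrm{cof}(\mathcal N)$ | $\mathsf S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$ | $\mathsf S_1(\mathcal O,\mathcal O)$ and $\mathsf S_{\rm fin}(\Omega,\Omega)$ |

The sets $L$ and $L'$ show that no property in the diagram implies one in a column to its left. The sets $S$ and $S'$ show that none implies one in a lower row. Every remaining implication is a composition of arrows. So it suffices to verify the table.

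Fix a homeomorphism $h:\mathbb R\setminus\mathbb Q\to\omega^\omega$.

**The set $L$.** Take the set from the category case of Lemma 1 and remove its rational points. This preserves $(\ast)$, so Theorem 3 applies. The set $h[L]$ is nonmeager, and hence unbounded. By Remark 4, $L$ fails $\mathsf U_{\rm fin}(\Gamma,\Gamma)$.

**The set $S$.** Take the set from the measure case of Lemma 1 and apply Theorem 3. A set satisfying $\mathsf S_1(\mathcal O,\mathcal O)$ can be covered by intervals of lengths $\varepsilon2^{-n}$ for every $\varepsilon>0$, so it is null. But $S$ is not null.

The other two sets come from a classical construction [JMSS, ST].

**Lemma 5.** *Let $G$ be $\mathbb Z^\omega$ with the meager ideal, or $\mathbb R$ with the null ideal. Suppose that the covering number and the cofinality of the ideal both equal $\kappa$. For every nonempty $D\subseteq G$ with $|D|\le\kappa$, there is a $\kappa$-Lusin (respectively, $\kappa$-Sierpiński) set $X$ with $D\subseteq X+X$. If $G=\mathbb R$ and $D\cap\mathbb Q=\emptyset$, we can also have $(X+X)\cap\mathbb Q=\emptyset$.*

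*Proof.* List $D$ as $(d_\alpha)_{\alpha<\kappa}$, and a cofinal subfamily of the ideal as $(M_\alpha)_{\alpha<\kappa}$. At stage $\alpha$, let $X_\alpha$ be the set of points already chosen, and let $Z_\alpha=X_\alpha\cup\bigcup_{\beta\le\alpha}M_\beta$. For the last assertion, also put $\mathbb Q\cup(\mathbb Q-X_\alpha)$ into $Z_\alpha$.

The set $Z_\alpha$ is a union of fewer than $\kappa$ members of the ideal, so there is $a\notin Z_\alpha\cup(d_\alpha-Z_\alpha)$. Add $a$ and $d_\alpha-a$ to $X$. Both lie outside $Z_\alpha$, which gives the required properties. ∎

Fix $\Delta\subseteq\omega^\omega$ of size $\mathfrak d$ such that every element of $\omega^\omega$ is everywhere smaller than some member of $\Delta$.

**The set $L'$.** Apply Lemma 5 in $\mathbb Z^\omega$ with $D=\{2d:d\in\Delta\}$. If $a+b=2d$, then $\max(|a|,|b|)\ge d$ coordinatewise. So the continuous map $x\mapsto|x|$ has a finitely dominating image, and $L'$ fails $\mathsf U_{\rm fin}(\Gamma,\Omega)$ by Remark 4.

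Given a sequence in $\mathcal B$, apply Lemma 2(a) to its even terms. Fewer than $\mathrm{cov}(\mathcal M)$ points remain uncovered. List the odd terms as $\{U^n_m:m\in\omega\}$, $n\in\omega$. For each remaining point $x$, the set of $f\in\omega^\omega$ with $x\in\bigcup_nU^n_{f(n)}$ is dense and open. Some $f$ lies in all these sets, and it completes the selection.

**The set $S'$.** Apply Lemma 5 in $\mathbb R$ with $D=h^{-1}[\Delta]$, keeping $S'+S'$ disjoint from $\mathbb Q$. Since $S'$ is not null, it fails $\mathsf S_1(\mathcal O,\mathcal O)$.

Given a Borel map $\Psi:S'\to\omega^\omega$, apply Lemma 2(b) to the covers $\{\{x:\Psi(x)(n)\le m\}:m\in\omega\}$. This bounds $\Psi$ outside a null set. Fewer than $\mathfrak b$ points remain, so $\Psi[S']$ is bounded. By (A), $S'$ satisfies $\mathsf S_1(\mathcal B_\Gamma,\mathcal B_\Gamma)$.

Each function $\varphi_n(x,y)=h(x+y)(n)$ is locally constant and unbounded on $S'\times S'$. Let $\mathcal U_n$ consist of the sets $U=S'\cap O$ such that $O$ is a finite union of rational open intervals and $\varphi_n$ is bounded on $U\times U$. Then $\mathcal U_n\in\Omega$. Given finite $\mathcal F_n\subseteq\mathcal U_n$, let $g(n)$ bound $\varphi_n$ on $U\times U$ for all $U\in\mathcal F_n$. There are $x,y\in S'$ with $\varphi_n(x,y)>g(n)$ for all $n$, and no selected set contains both. So $S'$ fails $\mathsf S_{\rm fin}(\Omega,\Omega)$.

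This completes the proof of the Main Theorem. ∎

## 5. Weaker hypotheses

In the category case, Lemma 1 needs only a cofinal family of $\aleph_1$ meager sets in each dimension. So Section 2 works unchanged under $\mathrm{cof}(\mathcal M)=\aleph_1$. For larger cardinals, we can no longer give each exceptional point its own subsequence. We use one generic selection instead.

**Theorem 6.** *Let $\kappa=\mathrm{cov}(\mathcal M)=\mathrm{cof}(\mathcal M)$, and suppose that $\kappa$ is regular or $\kappa=\mathfrak c$. Then there are $\kappa$-Lusin sets $X,Y\subseteq\mathbb Z^\omega$ satisfying $\mathsf S_1(\mathcal B_\Omega,\mathcal B_\Omega)$ whose union fails $\mathsf U_{\rm fin}(\Gamma,\Omega)$.*

The case $\kappa=\mathfrak c$ is the theorem of [BST]. For regular $\kappa$, Szewczak and Wiśniewski [SW] proved the version for open covers. I have not found the Borel version for regular $\kappa<\mathfrak c$ in the literature.

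*Proof.* Put $G=\mathbb Z^\omega$. If $\kappa$ is regular, let $(M^k_\beta)_{\beta<\kappa}$ be a cofinal family of meager subsets of $G^k$. Otherwise let it list all Borel subsets of $G^k$. List $\Delta$ as $(d_\alpha)_{\alpha<\kappa}$.

Run the recursion of Lemma 1 for $\kappa$ steps, choosing two points $x_\alpha,y_\alpha$ at each stage. Fewer than $\kappa$ meager sets must be avoided, so as in Lemma 5 we can arrange $x_\alpha+y_\alpha=2d_\alpha$. The sets $X=\{x_\alpha:\alpha<\kappa\}$ and $Y=\{y_\alpha:\alpha<\kappa\}$ are $\kappa$-Lusin. Their union fails $\mathsf U_{\rm fin}(\Gamma,\Omega)$ for the same reason as $L'$. By symmetry it remains to treat $X$. Write $X_\gamma=\{x_\alpha:\alpha<\gamma\}$.

**Claim.** *Let $H\subseteq G^j\times G^k$ be Borel, where $j\ge0$ and $k\ge1$, and let $\gamma<\kappa$. There is $\delta<\kappa$ such that no meager section $H_t$ with $t\in X_\gamma^j$ contains a $k$-tuple of distinct points of $X\setminus X_\delta$.*

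If $\kappa$ is regular, the proof of Lemma 1 gives a bound for each $t$, and we take the supremum.

Otherwise $H=M^{j+k}_\beta$ for some $\beta$. By permuting the last $k$ coordinates, it suffices to treat tuples with increasing indices. For $k=1$, take $\delta=\max(\beta,\gamma)$. For $k>1$, the set
$$N=\{s\in G^{j+k-1}:H_s\text{ is nonmeager}\}$$
is Borel by the Montgomery–Novikov theorem [K, 16.1], and $N_t$ is meager whenever $H_t$ is. By induction, some $\delta\ge\beta,\gamma$ works for $N$. As in Lemma 1, it works for $H$. This proves the Claim.

Now fix $\gamma<\kappa$ and $\omega$-covers $\{U^n_m\cap X:m\in\omega\}$ of $X$, with each $U^n_m$ Borel in $G$. Put
$$B^r=\bigcap_n\bigcup_m(U^n_m)^r\supseteq X^r .$$
Consider $t\in X_\gamma^j$ and a basic open $O\subseteq G^k$ such that $(B^{j+k})_t\cap O$ is nonmeager. The set of $f\in\omega^\omega$ such that $((U^n_{f(n)})^{j+k})_t\cap O$ is nonmeager for some $n$ is dense and open. As $j,k,t,O$ vary, we get fewer than $\mathrm{cov}(\mathcal M)$ such sets. Choose $f$ in all of them, and let
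$$H^r=B^r\setminus\bigcup_n(U^n_{f(n)})^r .$$
As in Lemma 2(a), the section $(H^{j+k})_t$ is meager for all $t\in X_\gamma^j$ and $k\ge1$. Since $\mathrm{cf}(\kappa)>\omega$, a single $\delta$ with $\gamma<\delta<\kappa$ satisfies the Claim for all these sets and all $j,k$.

Let $F\subseteq X$ be finite and disjoint from $X_\delta\setminus X_\gamma$. Enlarging $F$, assume that $F\setminus X_\delta\neq\emptyset$. List $F\cap X_\gamma$ as $t$ and $F\setminus X_\delta$ as $s$. Then $(t,s)\in B^{|F|}\setminus H^{|F|}$, so $F\subseteq U^n_{f(n)}$ for some $n$.

Finally, split a given sequence in $\mathcal B_\Omega$ into infinitely many infinite subsequences. Start with $\gamma_0=0$. Apply the above to the $i$th subsequence and $\gamma_i$, and let $\gamma_{i+1}$ be the resulting $\delta$. Every finite subset of $X$ misses one of the pairwise disjoint sets $X_{\gamma_{i+1}}\setminus X_{\gamma_i}$, so it is contained in a selected set. ∎
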